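\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,esint}
\usepackage{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\div{\mathop{\mathrm{div}}\nolimits}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Quantitative stochastic homogenization of nonlinear elliptic equations in Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an algebraic rate of homogenization for scalar monotone equations whose growth is governed by a random anisotropic $\mathcal N$--function, depending locally on independent random variables. No relation between the lower and the upper growth is imposed, the operator need not have a potential, and the energy spaces may be nonreflexive. The theorem covers measurable random exponents with an arbitrary range in $(1,\infty)$, for which the Lavrentiev phenomenon occurs and higher integrability fails. We obtain rates for the cell formula and for the correctors. Whenever the homogenized solution is Lipschitz, we also obtain an $L^\infty$ error estimate for the Dirichlet problem with tails of volume order. The exponents do not depend on the growth bounds. The main tool is a large-scale Lipschitz approximation of the correctors in which the slope increases only by a small additive constant.
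\end{abstract}

\section{Introduction}

We are concerned with the limit $\varepsilon\to0_+$ in the problem
\begin{equation}\label{Pr}
\begin{aligned}
\div A\Big(\omega,\frac x\varepsilon,\nabla u^\varepsilon\Big)&=\div F&&\text{in }\Omega,\\
u^\varepsilon&=u_0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, the unknown $u^\varepsilon$ is scalar, and $\omega$ is a sample of a random medium. The growth of $A$ is described by an $\mathcal N$--function $M$ which is random as well. A model case is $A=|\xi|^{p(\omega,y)-2}\xi$, where $p$ is a random checkerboard with any two values in $(1,\infty)$. We ask how fast $u^\varepsilon$ approaches the solution of a deterministic problem
\begin{equation}\label{HPr}
\div\hat A(\nabla u)=\div F\quad\text{in }\Omega,\qquad u=u_0\quad\text{on }\partial\Omega.
\end{equation}

For periodic media, convergence in Musielak--Orlicz spaces was proved by Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda, first under a condition of log-H\"older type \cite{BGKS1} and then under a doubling condition \cite{BGKS2}. Nonlinear stochastic homogenization starts with Dal Maso and Modica \cite{DM}. For variational problems it was extended to general growth by Duerinckx and Gloria \cite{DG} and by Ruf and Sch\"affner \cite{RS}; see also \cite{APS}. These results give no rate. Algebraic rates in nonlinear random media were obtained by Armstrong and Smart \cite{AS} and by Armstrong and Mourrat \cite{AM} for quadratic growth. Optimal rates are due to Fischer and Neukamm \cite{FN} for quadratic growth and to Clozeau and Gloria \cite{CG} for nondegenerate operators of $p$--growth. We refer to \cite{WXZ} for periodic equations of $p$--Laplace type and to \cite{AKL} for linear equations in high contrast.

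In all these quantitative works one growth exponent is fixed throughout the medium. When the growth is random, two basic tools are lost. A function of finite energy for one sample may have infinite energy after the medium is changed in a single cell. Moreover, there is no Meyers estimate to prevent the energy from concentrating, as Zhikov's checkerboard shows \cite{Zh}. Our aim is to prove that the rate is nevertheless algebraic.

Let $Y=(0,1)^d$. Under the law $\P$, the sample $\omega=(\omega_z)_{z\in\Z^d}$ consists of independent, identically distributed variables with values in a standard Borel space. By an $\mathcal N$--function we mean an even convex function which vanishes only at the origin, is $o(|\xi|)$ there and is superlinear at infinity. A star denotes the convex conjugate. Omitting $\omega$ and $y$ where possible, we assume the following for all $\omega$ and $y$.
\begin{enumerate}[label=(A\arabic*)]
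\item\label{A1} $A(\omega,y,\xi)\in\R^d$ and $M(\omega,y,\xi)\ge0$ are jointly measurable and continuous in $\xi\in\R^d$.
\item\label{A2} For $z\in\Z^d$ and $y\in Y$, the values $A(\omega,z+y,\xi)$ and $M(\omega,z+y,\xi)$ are functions of $y$, $\xi$ and $(\omega_{z+k})_{k\in\{-1,0,1\}^d}$, and these functions do not depend on $z$.
\item\label{A3} $M$ is an $\mathcal N$--function of $\xi$, and there are $\mathcal N$--functions $m_1,m_2$ and $c_0>0$ such that
\[
m_1(|\xi|)\le M(\xi)\le m_2(|\xi|),\qquad e(\xi):=A(\xi)\cdot\xi\ge c_0\big(M(\xi)+M^*(A(\xi))\big).
\]
\item\label{A4} $A$ is monotone, and there are $\Lambda\ge1$ and $\vartheta\in(0,\frac12]$ such that
\[
|\xi-\xi'|+|A(\xi)-A(\xi')|\le\Lambda\big(1+e(\xi)+e(\xi')\big)^{1-\vartheta}\big((A(\xi)-A(\xi'))\cdot(\xi-\xi')\big)^{\vartheta}.
\]
\end{enumerate}
Assumption \ref{A2} admits periodic media, random checkerboards and, after rescaling, Poisson inclusions of bounded size. Assumption \ref{A3} is the growth condition of \cite{BGKS1}, and \ref{A4} is a quantitative form of the strict monotonicity used there. To solve cell problems we need one of the alternatives from \cite{BGKS1,BGKS2}:
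\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For every periodic $\omega$, the function $M$ satisfies the log-H\"older type condition of \cite{BGKS1}, recalled in Appendix~\ref{AppB}.
\item\label{C2} For every periodic $\omega$, the function $M$ satisfies the $\Delta_2$--condition $M(y,2\xi)\le CM(y,\xi)+C$.
\end{enumerate}
Their constants enter none of our estimates.

Let $L\ge4$ be dyadic, that is, a power of two. We denote by $\P_L$ the law of the $L$--periodic configuration whose entries are independent within one period, and by $\E_L$ the corresponding expectation. For such a configuration and $\xi\in\R^d$, let $\phi_\xi$ be the $L$--periodic weak solution with zero mean of the cell problem
\[
\div\tau_\xi=0,\qquad\tau_\xi:=A(\omega,y,\nabla v_\xi),\qquad v_\xi(y):=\xi\cdot y+\phi_\xi(y).
\]
The symbol $\fint$ without a domain stands for the mean over a period. We set
\[
\hat A_L(\xi):=\E_L\fint\tau_\xi,\qquad
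\cE_L(t):=\sup_{|\xi|\le t}\Big(\frac{\|\phi_\xi\|_\infty}L+\big[\tau_\xi-\hat A_L(\xi)\big]_L\Big),
\]
where $[X]_L$ is the supremum of $\fint X\cdot h$ over all $L$--periodic fields $h$ with $\|h\|_\infty+L\|\nabla h\|_\infty\le1$. Our main result is the following.

\begin{Theorem}\label{Main}
Let \ref{A1}--\ref{A4} and one of \ref{C1}, \ref{C2} hold. There are exponents $\alpha,\beta>0$, depending only on $d$ and $\vartheta$, and a continuous strictly monotone map $\hat A:\R^d\to\R^d$ such that the following assertions hold for every $T\ge1$. The constant $C$ depends only on $d,\vartheta,\Lambda,c_0,m_1,m_2,T$ and, in \ref{T3}, on $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item\label{T1} For all dyadic $L\ge4$,
\[
\sup_{|\xi|\le T}|\hat A_L(\xi)-\hat A(\xi)|+\E_L\,\cE_L(T)\le CL^{-\alpha}.
\]
\item\label{T2} With $\P_L$--probability at least $1-C\exp(-(\log L)^2/C)$, we have for all $|\xi|\le T$ and almost all $x,y$
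\[
|v_\xi(x)-v_\xi(y)|\le(T+1)|x-y|+C(\log L)^\beta,\qquad\int_{x+Y}\tau_\xi\cdot\nabla v_\xi\le C(\log L)^\beta.
\]
\item\label{T3} For all $\varepsilon,\lambda\in(0,1)$ there is an event of $\P$--probability at least
\[
1-C\exp\big(-\lambda^\beta\varepsilon^{-d}/C\big)
\]
on which the following is true. If $\|\div F\|_\infty\le T$, if $u$ solves \eqref{HPr} with $\|\nabla u\|_\infty\le T$, and if $u^\varepsilon$ is a weak solution of \eqref{Pr}, then
\[
\|u^\varepsilon-u\|_{L^\infty(\Omega)}\le\lambda.
\]
\end{enumerate}
\end{Theorem}

In particular, the error in \ref{T3} is at most $\varepsilon^{d/(2\beta)}$ outside an event of probability $C\exp(-\varepsilon^{-d/2}/C)$. The power $\varepsilon^{-d}$ cannot be increased, since a random checkerboard has a single colour in $\Omega$ with probability at least $\exp(-C\varepsilon^{-d})$. We stress that $m_1$ and $m_2$ are unrelated and that $\alpha$, $\beta$ do not depend on them.

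The theorem applies, for instance, to $A=\nabla_\xi M$ with
\begin{equation}\label{Ex}
M=|\xi|^{p(y)},\qquad M=|\xi|^p+a(y)|\xi|^q,\qquad M=\sum_{i=1}^d|\xi_i|^{p_i(y)},\qquad M=|\xi|\log(1+|\xi|),
\end{equation}
and to any random mixture of these phases. The exponents may range over any compact subset of $(1,\infty)$, the weight $a\ge0$ is bounded, and only measurability in $y$ is required. It also applies to $M=a(y)(\cosh|\xi|-1)$ with $a$ between two positive constants. See Appendix~\ref{AppA}.

We point out the limits of the result. The equation is scalar, and the exponents are not optimal. Assertions \ref{T1} and \ref{T2} are unconditional, but in \ref{T3} we require a Lipschitz solution of \eqref{HPr}. Such a solution exists, for example, if $\Omega$ is convex, $u_0=0$ and $\div F$ is constant, or if $F=0$ and $u_0$ satisfies the bounded slope condition; see Appendix~\ref{AppB}.

The proof alternates between regularity and concentration. If a corrector is uniformly close to a Lipschitz function, then resampling a block of the medium has a controlled effect, and concentration of measure improves the homogenization error. Conversely, a small error on one scale gives a Lipschitz approximation on larger scales. The second implication belongs to the large-scale regularity theory of Avellaneda--Lin \cite{AL} and Armstrong--Smart \cite{AS}. In its usual form it multiplies the slope by a constant. We cannot afford this, because our constants depend on the slope through $m_1$ and $m_2$. The new ingredient is Lemma~\ref{L:Lip}, which crosses $n$ dyadic scales and increases the slope only by $1/n$. It compares the corrector with its best Lipschitz approximation for an exponential cost. Two classical ideas are used there: the translation argument of Hartman and Stampacchia \cite{HS}, and testing a variational inequality with a resolvent, as in Brezis and Stampacchia \cite{BS}.

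The paper is organized as follows. Section~\ref{S2} contains the a priori estimates and the properties of the cell problem. Theorem~\ref{Main} is proved in Section~\ref{S3}. The appendices treat the examples and the questions of existence and measurability.

\section{Preliminaries}\label{S2}

We fix $T\ge1$. Constants $C,c>0$ may depend on the quantities listed in Theorem~\ref{Main}, while all exponents depend only on $d$ and $\vartheta$. A constant $C$ in a hypothesis may be any constant of this kind. Suprema of functions are essential suprema. We write $\rho_\ell$ for an even nonnegative mollifier supported in $B_\ell$.

\subsection{Function spaces and a priori estimates}

For a bounded open set $U$, let $L^M(U)$ be the space of fields $X$ such that $\int_UM(y,X/k)<\infty$ for some $k>0$. The spaces $V^M(U)$, $V^M_0(U)$ and $V^M_{per}$ consist of the functions in $W^{1,1}(U)$, $W^{1,1}_0(U)$ and $W^{1,1}_{per}$ whose gradient is in $L^M$. Lipschitz functions have their gradient in $L^M$. So do compositions of elements of these spaces with Lipschitz functions of one variable, and products of bounded elements.

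We call $u\in V^M(U)$ a \emph{solution} with flux $\sigma=A(y,\nabla u)$ and $\div\sigma=f\in L^\infty$ if $\sigma\in L^{M^*}(U)$ and
\[
\int_U\sigma\cdot\nabla\varphi=-\int_Uf\varphi\qquad\text{for all }\varphi\in V_0^M(U).
\]
This is the notion of weak solution meant in \eqref{Pr}. The cell problem is tested with all of $V^M_{per}$. It has a unique solution, which is measurable in $\omega$ (Appendix~\ref{AppB}). Periodizing test functions, we see that $v_\xi$ is a solution in every ball. For a solution $u$ we write $e=\sigma\cdot\nabla u$, and for a cell solution $e_v=\tau\cdot\nabla v$.

The Young inequality, \ref{A3} and the bound $M^*(\zeta)\ge m_2^*(|\zeta|)$ give, for every $k>0$,
\begin{equation}\label{Young}
|A(\xi)\cdot\xi'|\le c_0^{-1}\big(e(\xi)+e(\xi')\big),\qquad k\big(|\xi|+|A(\xi)|\big)\le e(\xi)+C(k).
\end{equation}
Consequently, if $|\xi_0|+|\zeta_0|\le C$, then
\begin{equation}\label{Triv}
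\tfrac12e(\xi)-C\le(A(\xi)-\zeta_0)\cdot(\xi-\xi_0)\le C(1+e(\xi)).
\end{equation}
The first lemma is Stampacchia's truncation argument \cite{St}. It needs no relation between $m_1$ and $m_2$.

\begin{Lemma}\label{L:St}
Let $u$ be a solution in $U$ with $\|f\|_\infty\diam U\le C$. Let $|\nabla G|\le C$ and $w=\pm(u-G)$, and suppose that $w_+\in V_0^M(U)$. Then
\[
\int_{\{w>0\}}e\le C|\{w>0\}|,\qquad\|w_+\|_\infty\le C\|w_+\|_1^{1/(d+1)}\le C|\{w>0\}|^{1/d}.
\]
The same holds on a period cell if $u=v_\xi$, $w$ is periodic and $\{w>0\}$ fills at most half of the cell.
\end{Lemma}
\begin{proof}
Test with $(w-k)_+$, $k\ge0$. By the Poincar\'e inequality,
\[
\int_{\{w>k\}}\sigma\cdot\nabla(u-G)\le C\int_{\{w>k\}}|\nabla w|.
\]
Hence \eqref{Young} and \eqref{Triv} give $\int_{\{w>k\}}(e+|\nabla w|)\le C|\{w>k\}|$. By the Sobolev inequality, $y(k)=\int(w-k)_+$ satisfies $y\le C|\{w>k\}|^{1+1/d}=C(-y')^{1+1/d}$. Thus $y^{1/(d+1)}$ decreases with speed at least $c$ until it vanishes.
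\end{proof}

\begin{Lemma}\label{L:Loc}
Let $u$ be a solution with $f=0$ in every ball. Let $|\nabla G|\le C$, and suppose that $w=u-G$ satisfies $|w|\le a$ in $\R^d$. Then for all $x$ and $0<\lambda\le a$,
\[
\fint_{B_a(x)}e\le C,\qquad\sup_{B_a(x)}\cosh\frac w\lambda\le\frac C{\lambda^d}\int_{B_{4a}(x)}\cosh\frac w\lambda.
\]
\end{Lemma}
\begin{proof}
Put $q(y)=(|y-x|-a)_+$. The set $\{u>G-2a+q\}$ contains $B_a(x)$ and is contained in $B_{4a}(x)$, so Lemma~\ref{L:St} gives the first bound. Next let $m=\sup_{B_a(x)}|w|$. By symmetry we may assume that $m=\sup_{B_a(x)}w$. The function $u-(G+m-\lambda+q)$ has supremum at least $\lambda$, and it is positive only in $\{w>m-\lambda\}\cap B_{4a}(x)$. By Lemma~\ref{L:St}, this set has measure at least $c\lambda^d$. On it we have $\cosh(w/\lambda)\ge c\cosh(m/\lambda)$.
\end{proof}

\subsection{Properties of the mappings $\hat A_L$}

By uniqueness, cell solutions are stationary under integer translations. In particular, the expected mean of $(\nabla v_\xi,\tau_\xi)$ over any cube of integer side length is $(\xi,\hat A_L(\xi))$. We write $X_\xi=(\nabla\phi_\xi,\tau_\xi-\hat A_L(\xi))$.

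\begin{Lemma}\label{L:Cell}
For $|\xi|,|\xi'|\le T+2$ we have
\begin{gather}
\fint e_v=\fint\tau_\xi\cdot\xi\le C,\qquad\|\phi_\xi\|_\infty\le CL,\qquad\fint|X_\xi-X_{\xi'}|\le C|\xi-\xi'|^\vartheta,\label{CellB}\\
|\xi-\xi'|+|\hat A_L(\xi)-\hat A_L(\xi')|\le C\big((\hat A_L(\xi)-\hat A_L(\xi'))\cdot(\xi-\xi')\big)^\vartheta\le C|\xi-\xi'|^\vartheta.\label{Mod}
\end{gather}
Moreover, there is $\gamma>0$ with the following property. If $t\le T+1$, if $\varrho^{-1}$ and $\varrho L$ are integers, and if
\begin{equation}\label{Avg}
\E_L\Big|\fint_{(0,\varrho L)^d}X_\xi\Big|\le C\varrho\qquad\text{for all }|\xi|\le t,
\end{equation}
then $\E_L\,\cE_L(t)\le C\varrho^\gamma$.
\end{Lemma}
\begin{proof}
Testing with $\phi_\xi$ and using \eqref{Young}, we get the energy bound. Lemma~\ref{L:St}, with $G-\xi\cdot y$ equal to a median of $\phi_\xi$, gives
\begin{equation}\label{Sup}
\|\phi_\xi\|_\infty\le C\Big(L^d\fint|\phi_\xi|\Big)^{1/(d+1)}\le CL.
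\end{equation}
Testing with $\phi_\xi-\phi_{\xi'}$ gives
\[
\fint(\tau_\xi-\tau_{\xi'})\cdot(\nabla v_\xi-\nabla v_{\xi'})=\fint(\tau_\xi-\tau_{\xi'})\cdot(\xi-\xi').
\]
The remaining bounds in \eqref{CellB} and \eqref{Mod} now follow from \ref{A4} and the H\"older inequality.

Assume \eqref{Avg}. Replacing the test field by its means on cubes of side $\varrho L$, we find $\E_L[X_\xi]_L\le C\varrho$. A net in $\xi$ of mesh $\varrho^{1/(d+1)}$ and \eqref{CellB} then give
\[
\E_L\sup_{|\xi|\le t}[X_\xi]_L\le C\varrho^{\vartheta/(d+1)}.
\]
Finally, comparing $\phi_\xi$ with $\rho_\ell*\phi_\xi$ and using the Poincar\'e inequality, we have
\[
\fint|\phi_\xi|\le C\ell+CL(L/\ell)^{d+1}[\nabla\phi_\xi]_L\qquad\text{for }0<\ell\le L/2.
\]
It remains to optimize in $\ell$ and to apply \eqref{Sup} and the Jensen inequality.
\end{proof}

\begin{Lemma}\label{L:Moll}
Let $\mathcal A$ be a bounded map on $\{|\xi|\le T+2\}$ which satisfies \eqref{Mod}. In a ball $B_{3\ell}$, let $|\nabla G|\le T+2$, $\Sigma=\mathcal A(\nabla G)$ and $|\div\Sigma|\le C/\ell$. Then for $\theta\in(0,1)$,
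\[
\fint_{B_\ell}\Big(|\rho_{\theta\ell}*\Sigma-\Sigma|+|\rho_{\theta\ell}*\Sigma-\mathcal A(\rho_{\theta\ell}*\nabla G)|\Big)\le C\theta^{\vartheta^2}.
\]
\end{Lemma}
\begin{proof}
Let $|h|\le\theta\ell$ and $D_hG=G(\cdot+h)-G$, so that $|D_hG|\le C\theta\ell$. Test $\div D_h\Sigma$ with $\chi D_hG$, where $\chi$ is a cut-off between $B_\ell$ and $B_{2\ell}$. This gives $\fint_{B_\ell}D_h\Sigma\cdot D_h\nabla G\le C\theta$. By \eqref{Mod}, $\fint_{B_\ell}(|D_h\nabla G|+|D_h\Sigma|)\le C\theta^\vartheta$. Average over $h$ and use the H\"older continuity of $\mathcal A$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{S3}

\subsection{Monotonicity on the scale of a window}

Let $r\ge4$ be dyadic. For $z\in\frac r4\Z^d$ we call $Q_z=z+(0,r/2)^d$ a \emph{window}. We fix a partition of unity $\eta_z=\eta_0((\cdot-z)/r)$, where $0\le\eta_0\in C_c^\infty((0,\frac12)^d)$. Let $\omega^z$ be the $r$--periodic configuration which agrees with $\omega$ on $z+\{-1,\dots,r-2\}^d$. By \ref{A2}, the media given by $\omega$ and $\omega^z$ coincide in $Q_z$. The window is called \emph{$(\delta,t)$--good} if $\cE_r(t)\le\delta$ for $\omega^z$.

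Under $\P$, and under $\P_R$ for dyadic $R\ge r$, the configuration $\omega^z$ has law $\P_r$. The labels $z$ fall into $4^d$ classes modulo $r\Z^d$. Within one class (and one period) the configurations $\omega^z$ are independent. Suppose that $\E_r\cE_r(t)\le\delta^2$, and consider a cube whose side $s$ is a multiple of $r$, with $s\le R$ in the periodic case. The Markov and Hoeffding inequalities show that the fraction of labels in this cube whose windows are not $(\delta,t)$--good is at most $2\delta$, except on an event of probability at most
\begin{equation}\label{Hoef}
4^d\exp\big(-2\delta^2(s/r)^d\big).
\end{equation}

The next lemma is a quantitative form of the method of oscillating test functions.

\begin{Lemma}\label{L:Win}
Let $\delta,\kappa\in(0,1)$ and $t\le T+1$. Let $u$ be a solution with $|f|\le C/r$ in a $(\delta,t)$--good window $Q=Q_z$. Let $G$ and $\Sigma$ be smooth in $Q$, with
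\[
|\nabla G|\le t,\qquad r|\nabla^2G|+r|\nabla\Sigma|\le C\delta,\qquad|\Sigma-\hat A_r(\nabla G)|\le C\kappa\ \text{ at some }x_0\in Q.
\]
Let $\Theta=h(u-G)$ be bounded, where $h>0$ and $|h'|\le\delta h/r$. Then
\[
\int\eta_z\Theta\,(\sigma-\Sigma)\cdot\nabla(u-G)\ge-C\big(\delta^{1/3}+\kappa^{1+\vartheta}\big)\sup_Q\Theta\int_Q(1+e).
\]
\end{Lemma}
In any other window where $\nabla G$ and $\Sigma$ are bounded, \eqref{Triv} bounds the left-hand side from below by $-C|Q|\sup_Q\Theta$. We call this the \emph{trivial bound}.

\begin{proof}
By the trivial bound we may assume that $\delta$ is small. Put $\eta=\eta_z$ and
\[
\xi=\nabla G(x_0),\qquad\zeta=\hat A_r(\xi),\qquad b=\Sigma(x_0)-\zeta,\qquad H=\int_Q(1+e).
\]
Let $v=\xi\cdot y+\phi$ and $\tau$ be the cell solution for $\omega^z$ and its flux. Then $\|\phi\|_\infty\le\delta r$ and $[\tau-\zeta]_r\le\delta$. By \eqref{Young} and \eqref{CellB}, the integrals over $Q$ of $e_v$, $|\tau|$, $|\sigma|$, $|\nabla u|$ and $|\tau\cdot\nabla u|$ are at most $CH$. At the cost of $C\delta H\sup_Q\Theta$, we may replace $(\sigma-\Sigma)\cdot\nabla(u-G)$ by
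\[
\mathcal M:=(\sigma-\zeta-b)\cdot(\nabla u-\xi)\ge-C.
\]

\textbf{Step 1}: Truncation. Let $\bar u=\fint_Qu$. Let $\psi=\psi(u)$ be the function of $u$ which equals $1$ for $|u-\bar u|\le\delta^{-1/3}r$, vanishes for $|u-\bar u|\ge2\delta^{-1/3}r$ and is affine in between. The Poincar\'e inequality gives $\int_Q(1-\psi)\le C\delta^{1/3}H$. On $\{\psi>0\}$ the oscillation of $\log\Theta$ is at most $C\delta^{2/3}$. Hence the infimum $\Theta_0$ of $\Theta$ on this set satisfies
\[
0\le\Theta-\Theta_0\psi\le(C\delta^{2/3}+1-\psi)\sup_Q\Theta.
\]
As $\mathcal M\ge-C$, it suffices to prove
\begin{equation}\label{Goal}
\int\eta\psi\mathcal M\ge-C(\delta^{1/3}+\kappa^{1+\vartheta})H.
\end{equation}
We write
\[
\mathcal M=(\sigma-\tau-b)\cdot(\nabla u-\nabla v)+(\sigma-\tau-b)\cdot\nabla\phi+(\tau-\zeta)\cdot(\nabla u-\xi).
\]
By \ref{A4} and the Young inequality, the first term is at least $-C\kappa^{1+\vartheta}(1+e+e_v)$. For the second term we test both equations with $\eta\psi\phi$ and obtain
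\[
\Big|\int\eta\psi(\sigma-\tau-b)\cdot\nabla\phi\Big|\le\delta r\int_Q\Big(|(\sigma-\tau-b)\cdot\nabla(\eta\psi)|+|f|\Big)\le C\delta H.
\]
For the third term let $P=\int_{\bar u}^u\psi$. Since $\tau-\zeta$ is divergence free,
\begin{equation}\label{Third}
\int\eta\psi(\tau-\zeta)\cdot(\nabla u-\xi)=-\int(\tau-\zeta)\cdot(P\nabla\eta+\psi\eta\,\xi).
\end{equation}

\textbf{Step 2}: Estimate of \eqref{Third}. Both terms on the right have the form $\int\Phi\,(\tau-\zeta)\cdot k$. Here $k$ is $r\nabla\eta$ or $\eta\xi$, and $\Phi=\Phi(u)$ satisfies $|\Phi|\le2\delta^{-1/3}$ and $|\Phi'|\le1/r$. Let $\ell=\delta^{1/3}r$. The bound $[\tau-\zeta]_r\le\delta$ gives
\[
\Big|\int(\rho_\ell*\Phi)\,(\tau-\zeta)\cdot k\Big|\le C\delta^{1/3}r^d.
\]
Let $\tilde\eta\in C_c^\infty(Q)$ be a cut-off on the scale $r$ which equals $1$ on the support of $\eta$, and put $W=\tilde\eta\,|\Phi-\rho_\ell*\Phi|$. Then
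\[
\int W\le C\delta^{1/3}H,\qquad\int|\tau\cdot\nabla W|\le C\delta^{-2/3}H/r.
\]
We still have to bound $\int W|\tau|$, although $\tau$ has no higher integrability. By \eqref{Young}, $|\tau|\le\tau\cdot\nabla\phi+C$. Testing the equation for $v$ with $W\phi$ therefore gives
\[
\int W|\tau|\le C\int W-\int\phi\,\tau\cdot\nabla W\le C\delta^{1/3}H.
\]
So \eqref{Third} is bounded by $C\delta^{1/3}H$, and \eqref{Goal} follows.
\end{proof}

\subsection{Lipschitz approximation of the correctors}

For an integer $n\ge2$ and a dyadic $r\ge4$ we put, in this subsection and in Lemma~\ref{L:Impr},
\begin{equation}\label{Par}
\kappa=n^{-(2d+6)/\vartheta},\qquad\theta=\kappa^{3/\vartheta^2},\qquad\delta=\theta^2=:n^{-\beta_0},\qquad R=2^nr.
\end{equation}
We denote by $s$ the least power of two with $s\ge r\delta^{-2}$. For large $n$ we have $s\le R$. The cubes of the grid $s\Z^d$ are called \emph{blocks}. Let $\mathcal G$ be the set of $R$--periodic configurations such that, in every block, at most the fraction $2\delta$ of the labels have windows which are not $(\delta,t+\frac1n)$--good.

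\begin{Lemma}\label{L:Lip}
Let $n\ge C$, $t+\frac1n\le T+1$, $|\xi|\le t$ and $\omega\in\mathcal G$. Then there is a function $g$ such that $g-\xi\cdot y$ is $R$--periodic and
\[
|\nabla g|\le t+\frac1n,\qquad\|v_\xi-g\|_\infty\le s.
\]
\end{Lemma}
\begin{proof}
Write $u=v_\xi$ and $\sigma=\tau_\xi$. Let $\cK_\mu$ be the set of $\mu$--Lipschitz functions $G$ such that $G-\xi\cdot y$ is $R$--periodic. Put $\epsilon=1/(2n^2)$. We shall prove the following claim.
\begin{quote}
If $s\le a\le CR$, $\mu+\epsilon\le t+\frac1n$ and $\|u-g\|_\infty\le a$ for some $g\in\cK_\mu$, then $\|u-G\|_\infty\le a/2$ for some $G\in\cK_{\mu+\epsilon}$.
\end{quote}
By \eqref{CellB} we can start from $g=\xi\cdot y$, $\mu=t$ and $a=CR$. At most $2n$ applications of the claim then give the lemma. In the proof of the claim we use the lengths
\[
\lambda=a/n^2,\qquad\ell=a/n^3,\qquad\ell_1=an^3.
\]

\textbf{Step 1}: The best approximation. Let $G_0$ minimize $\fint\cosh((u-G)/\lambda)$ over $G\in\cK_{\mu+\epsilon}$. Truncating $G_0$ between $g-a$ and $g+a$ keeps it in this class and does not increase $|u-G_0|$. So we may assume that $|G_0-g|\le a$. With $Z_0=\sinh((u-G_0)/\lambda)$, minimality gives
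\begin{equation}\label{EL}
\fint Z_0\,(G-G_0)\le0\qquad\text{for all }G\in\cK_{\mu+\epsilon}.
\end{equation}

\textbf{Step 2}: A resolvent. We claim that there is $G_1\in\cK_{\mu+\epsilon}$ with
\begin{equation}\label{Res}
G_1-G_0=\ell^2\div\Sigma_1,\qquad\Sigma_1=\hat A_r(\nabla G_1).
\end{equation}
The operator $G\mapsto G-G_0-\ell^2\div\hat A_r(\nabla G)$ is monotone, continuous and coercive on the larger closed convex set $\cK_{\mu+\epsilon+1}$. Hence the associated variational inequality has a solution $G_1$ there \cite{HS}. For $h\in\R^d$, the function $G_1^h=G_1(\cdot+h)-(\mu+\epsilon)|h|$ solves the same inequality with $G_0$ replaced by $G_0^h\le G_0$. Test the first inequality with $\max(G_1,G_1^h)$ and the second with $\min(G_1,G_1^h)$. Adding them gives $\fint(G_1^h-G_1)_+^2\le0$. Thus $G_1\in\cK_{\mu+\epsilon}$, the constraint is inactive, and \eqref{Res} holds.

Since $|\Sigma_1|\le C$, equation \eqref{Res} gives $|\rho_\ell*(G_1-G_0)|\le C\ell$. As $G_1-G_0$ is Lipschitz,
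\[
|G_1-G_0|\le C\ell,\qquad|\div\Sigma_1|\le C/\ell.
\]
Let $Z_1=\sinh((u-G_1)/\lambda)$. We have $(Z_1-Z_0)(G_1-G_0)\le0$ pointwise. So \eqref{EL} with $G=G_1$ yields
\begin{equation}\label{Sign}
\fint Z_1\div\Sigma_1\le0.
\end{equation}

\textbf{Step 3}: The weight. Define
\[
G=\rho_{\theta\ell}*G_1\in\cK_{\mu+\epsilon},\qquad\bar\Sigma=\rho_{\theta\ell}*\Sigma_1,\qquad w=u-G,
\]
\[
Z=\sinh\frac w\lambda,\qquad\Theta=\cosh\frac w\lambda,\qquad I=\fint\Theta.
\]
Then $|w|\le3a$ and $\lambda\nabla Z=\Theta\nabla w$. Moreover,
\begin{equation}\label{ZZ}
|Z-Z_0|\le C\Theta/n,\qquad|Z-Z_1|\le C\theta\ell\,\Theta/\lambda.
\end{equation}
Let $\Theta^*(y)=\sup_{B_a(y)}\Theta$. Suppose that $q\ge0$ is periodic and has mean at most $\nu$ on every ball of radius $a$. By Fubini's theorem and Lemma~\ref{L:Loc},
\begin{equation}\label{Wt}
\fint q\,\Theta^*\le\nu\fint\sup_{B_{2a}(x)}\Theta\;dx\le C\nu\,n^{2d}I.
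\end{equation}
By Lemma~\ref{L:Loc} again, this applies to $q=1+e$ with $\nu=C$. In particular $\fint|\nabla Z|\le Cn^{2d}I/\lambda$, and hence
\begin{equation}\label{High}
\fint|Z-\rho_{\theta\ell}*Z|\le C\frac{\theta\ell}\lambda\,n^{2d}I\le\frac Cn\,I.
\end{equation}
Combining the first inequality in \eqref{High} with \eqref{Sign} and \eqref{ZZ}, we get
\begin{equation}\label{Sign2}
\fint\Theta\,\bar\Sigma\cdot\nabla w=-\lambda\fint(\rho_{\theta\ell}*Z)\div\Sigma_1\ge-C\theta\,n^{2d}I.
\end{equation}

\textbf{Step 4}: Use of the equation. Let $b$ be a smooth periodic field with $|b|\le\kappa$ and $|\nabla b|\le C/(\theta\ell)$. We apply Lemma~\ref{L:Win} with $\Sigma=\bar\Sigma+b$ and $h=\cosh(\cdot/\lambda)$. Its assumptions on $\nabla^2G$, $\nabla\Sigma$ and $h$ hold because
\[
r/\lambda\le r/(\theta\ell)\le\delta^2n^3/\theta\le\delta.
\]
We use the trivial bound in the windows which are not good, and in those where $|\bar\Sigma-\hat A_r(\nabla G)|>\kappa$ throughout. In every ball of radius $a\ge s$, the first family has density at most $C\delta$, since $\omega\in\mathcal G$. The second has density at most $C\theta^{\vartheta^2}/\kappa=C\kappa^2$, by Lemma~\ref{L:Moll}. Summing over the windows with the help of \eqref{Wt}, and noting that $\delta^{1/3}\le\kappa^2$, we obtain
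\[
\fint\Theta\,(\sigma-\bar\Sigma-b)\cdot\nabla w\ge-C\kappa^{1+\vartheta}n^{2d}I.
\]
The function $Z$ is an admissible test function in the cell problem, so $\fint\Theta\,\sigma\cdot\nabla w=0$. Together with \eqref{Sign2}, this gives
\begin{equation}\label{Mid}
\lambda\fint b\cdot\nabla Z\le C\kappa^{1+\vartheta}n^{2d}I.
\end{equation}

\textbf{Step 5}: Conclusion. Let $S=\sgn Z$ and split
\[
\fint|Z|=\fint Z\,(S-\rho_{\theta\ell}*S)+\fint Z\,(\rho_{\theta\ell}*S-\rho_{\ell_1}*S)+\fint Z\,(\rho_{\ell_1}*S).
\]
The first term is at most $CI/n$ by \eqref{High}.

For the second term we use $\partial_k\rho_k=-\div(y\rho_k/k)$. It shows that $\rho_{\theta\ell}*S-\rho_{\ell_1}*S=-\div B$, where
\[
B=-\int_{\theta\ell}^{\ell_1}\Big(\frac yk\rho_k\Big)*S\;dk,\qquad|B|\le\ell_1,\qquad|\nabla B|\le\frac{C\ell_1}{\theta\ell}.
\]
By \eqref{Mid} with $b=\kappa B/\ell_1$, this term is at most $C(\ell_1/\lambda)\kappa^\vartheta n^{2d}I=CI/n$.

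For the third term we use the room between $\mu$ and $\mu+\epsilon$. For a small $c>0$, the function $g+c\epsilon\ell_1\,\rho_{\ell_1}*S$ belongs to $\cK_{\mu+\epsilon}$. Inserting it into \eqref{EL} and recalling that $|G_0-g|\le a$, we find
\[
\fint Z_0\,(\rho_{\ell_1}*S)\le\frac{Ca}{\epsilon\ell_1}\fint|Z_0|\le\frac Cn\,I.
\]
By \eqref{ZZ}, the same bound holds with $Z$ in place of $Z_0$.

Altogether $I\le1+\fint|Z|\le1+CI/n$, so $I\le2$ for large $n$. Lemma~\ref{L:Loc} now gives $\sup\Theta\le C(R/\lambda)^d\le C2^{nd}$. Hence $|w|\le Cn\lambda\le a/2$, and the claim is proved.
\end{proof}

\subsection{Improvement of the error and the initial scale}

We use the concentration of product measures in the following form \cite{Ma}. If $B,B'$ are events of positive probability in a product of $N$ probability spaces, then their Hamming distance is at most
\begin{equation}\label{Conc}
\sqrt{\tfrac N2\log(1/\mathrm{Prob}(B))}+\sqrt{\tfrac N2\log(1/\mathrm{Prob}(B'))}.
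\end{equation}

\begin{Lemma}\label{L:Impr}
There are $\alpha_0>0$ and $n_0\le C$ such that the following holds. If $n\ge n_0$, $t+\frac1n\le T+1$ and $\E_r\cE_r(t+\frac1n)\le n^{-2\beta_0}$, then
\[
\P_R(\mathcal G)\ge1-e^{-n^2}\qquad\text{and}\qquad\E_R\,\cE_R(t)\le2^{-\alpha_0n}.
\]
\end{Lemma}
\begin{proof}
A period contains $N=(R/s)^d$ blocks, and $n2^n\le N\le2^{nd}$ for large $n$, since $d\ge2$. As $\delta^2(s/r)^d\ge\delta^{-2}\ge n^2$, the first assertion follows from \eqref{Hoef}.

Fix $|\xi|\le t$. Let $\omega,\omega'\in\mathcal G$ differ in $k$ blocks per period. Let $v,v'$ be their cell solutions, with fluxes $\tau,\tau'$, and let $g,g'$ be the approximations from Lemma~\ref{L:Lip}. Choose a periodic cut-off $0\le\chi\le1$ which vanishes wherever the two media differ, such that $|\nabla\chi|\le C/s$ and $\{\chi<1\}$ is covered by $Ck$ blocks per period. The function
\[
\chi(v-v')+(1-\chi)(g-g')
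\]
is periodic. Its gradient differs from $\chi\nabla(v-v')$ by a field which is bounded by $C$ and vanishes on $\{\chi=1\}$. It is therefore an admissible test function in \emph{both} media. By Lemma~\ref{L:Loc}, the energies of $v$ and $v'$ in each block are at most $Cs^d$. Hence
\[
\fint\chi\,(\tau-\tau')\cdot\nabla(v-v')\le Ck/N.
\]
Using \ref{A4} on $\{\chi=1\}$ and the energy bound on the rest, we arrive at
\begin{equation}\label{Stab}
\fint\big(|\nabla v-\nabla v'|+|\tau-\tau'|\big)\le C(k/N)^\vartheta.
\end{equation}

Let $\varrho^{-1}$ be the power of two closest to $2^{\vartheta n/(2d+2)}$. Let $J$ be a component of the mean of $X_\xi$ over $(0,\varrho R)^d$, and let $m$ be a median of $J$. We have $\E_RJ=0$ and $|J|\le C\varrho^{-d}$. Regard $\P_R$ as a product over the blocks, and apply \eqref{Conc} to $\mathcal G\cap\{J\le m\}$ and $\mathcal G\cap\{J>m+y\}$. The first event has probability at least $\frac14$. If the second has probability at least $e^{-n}$, then \eqref{Stab} gives $y\le C\varrho^{-d}(n/N)^{\vartheta/2}$. The lower tail is treated in the same way. Thus
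\[
\E_R|J|\le2\,\E_R|J-m|\le C\varrho^{-d}\big(2^{-\vartheta n/2}+e^{-n}\big)\le C\varrho.
\]
This is \eqref{Avg}, and Lemma~\ref{L:Cell} completes the proof.
\end{proof}

To start the iteration we need a qualitative result, uniform in the law of the medium. We select a good scale by a pigeonhole argument.

\begin{Lemma}\label{L:Start}
We have $\E_L\,\cE_L(T+1)\to0$ as $L\to\infty$, at a rate which depends only on $d,\vartheta,\Lambda,c_0,m_1,m_2$ and $T$.
\end{Lemma}
\begin{proof}
Fix $|\xi|\le T+1$, omit the indices $\xi$ and $L$, and put $X=(\nabla v,\tau)$. By \ref{A3}, \eqref{CellB} and stationarity,
\[
\E\int_Y\big(m_1(|\nabla v|)+m_2^*(|\tau|)\big)\le C.
\]
So $X$ is uniformly integrable, uniformly in $L$ and $\xi$. Let $K$ be a large integer. We write $o(1)$ for quantities which tend to zero as $K\to\infty$, with the uniformity stated in the lemma.

\textbf{Step 1}: Choice of a scale. On the cell $z+Y$, let $X^k$ be the conditional expectation of $X$ given the variables indexed by $z+[-k,k]^d$. The field $X^k$ is stationary and uniformly integrable, and its range of dependence is at most $Ck$. By truncation and a variance estimate, its mean over a cube of integer side $\ell\le L$ converges in $L^1$ to $(\xi,\hat A_L(\xi))$ as $\ell/k\to\infty$, uniformly. We refer to this as the law of large numbers.

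Split $X$ into a bounded part and a part of $L^1$ norm at most $1/(4K)$. Along $k=K,K^2,\dots$, the martingale increments of the bounded part are orthogonal. Hence there is $k\le k_0(K)$ such that
\begin{equation}\label{Pig}
\E\int_Y|X^{Kk}-X^k|\le1/K.
\end{equation}
We assume that $L\ge4Kk_0(K)$. Let $Q=(0,Kk)^d$, and let $Q'$ and $Q''$ be the concentric cubes with one half and one quarter of its side. Let $\mathcal F$ be generated by the variables indexed by $[-1,Kk]^d$. It determines the medium in $Q$. A bar denotes conditional expectation given $\mathcal F$. On every unit cell of $Q$ at distance at least $k$ from $\partial Q$ we have $\bar X-X^k=\E[X^{Kk}-X^k\,|\,\mathcal F]$. By \eqref{Pig}, this has $L^1$ norm at most $1/K$.

\textbf{Step 2}: The function $\bar\phi$ is flat. Let $\ell=\lceil\sqrt K\rceil k$ and $\tilde\phi(x)=\fint_{x+(0,\ell)^d}\bar\phi$. Step 1 gives $\E|\nabla\tilde\phi(x)|=o(1)$ for $x\in Q'$. Moreover, $\E\fint_{Q'}|\bar\phi-\tilde\phi|\le C\ell$. By the Poincar\'e inequality, $w=\bar\phi-\fint_{Q'}\bar\phi$ satisfies $\E\fint_{Q'}|w|=o(1)Kk$. So there is $\epsilon=o(1)$ such that the $\mathcal F$--measurable set
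\[
D=\{x\in Q':|w|<\epsilon Kk\}
\]
satisfies $\E|Q'\setminus D|=o(1)|Q|$. The conditional Jensen inequality shows that $w\in V^M(Q)$ almost surely.

\textbf{Step 3}: The solution is almost local. Resample all variables except those generating $\mathcal F$. Let $v'$ be the resulting cell solution, and $X'=(\nabla v',\tau')$. Let $\eta$ be a cut-off between $Q''$ and $Q'$. By conditional independence,
\[
\frac12\,\E\int_D\eta\,(\tau-\tau')\cdot\nabla(v-v')=\E\int_D\eta\,(e_v-\tau\cdot\xi-\tau\cdot\nabla w).
\]
Test the equation for $v$ with $\eta$ times the truncation of $w$ at the levels $\pm\epsilon Kk$. This shows that the right-hand side is at most
\[
\E\int\eta\,(e_v-\tau\cdot\xi)+\E\int_{Q'\setminus D}|\xi||\tau|+\epsilon Kk\,\E\int|\tau||\nabla\eta|.
\]
The function $\E(e_v-\tau\cdot\xi)$ is $\Z^d$--periodic with mean zero, so the first term is at most $C|Q|/K$. The second is $o(1)|Q|$ by uniform integrability, and the third is at most $C\epsilon|Q|$.

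Using \ref{A4} on $D$ and uniform integrability outside $D$, we obtain
\[
\E\fint_{Q''}|X-\bar X|\le\E\fint_{Q''}|X-X'|=o(1).
\]
By Step 1 and stationarity, $\E\int_Y|X-X^k|=o(1)$. Given $\varrho$, choose first $K$ and then $L$ large. The law of large numbers for $X^k$ gives \eqref{Avg}, and Lemma~\ref{L:Cell} finishes the proof.
\end{proof}

\subsection{Convergence to the homogenized problem}

\textbf{Step 1}: The iteration. Enlarge $n_0$ so that $n_0\ge3$ and $2^{-\alpha_0m/2}\le(m+1)^{-2\beta_0}$ for all $m\ge n_0$. By Lemma~\ref{L:Start} there is a dyadic $r_0\le C$ with $\E_{r_0}\cE_{r_0}(T+1)\le(2n_0)^{-2\beta_0}$. We claim that
\begin{equation}\label{Ind}
\E_L\,\cE_L\Big(T+\frac2m\Big)\le2^{-\alpha_0m/2}\qquad\text{for }L=2^mr_0,\quad m\ge n_0.
\end{equation}
For $m\le2n_0$, this is Lemma~\ref{L:Impr} with $r=r_0$ and $n=m$. For larger $m$, put $m'=\lfloor m/2\rfloor$ and $n=m-m'$. Then
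\[
\frac2m+\frac1n\le\frac2{m'}\qquad\text{and}\qquad2^{-\alpha_0m'/2}\le n^{-2\beta_0}.
\]
So \eqref{Ind} for $m'$ allows us to apply Lemma~\ref{L:Impr} with $r=2^{m'}r_0$, which gives \eqref{Ind} for $m$. Since $T$ was arbitrary, we have proved
\begin{equation}\label{Rate}
\E_L\,\cE_L(T+1)\le CL^{-\alpha_0/2}\qquad\text{for all dyadic }L\ge4.
\end{equation}

\textbf{Step 2}: Proof of \ref{T1}. Let $r$ be large, $\delta=r^{-\alpha_0/4}$, $|\xi|\le T$ and $|\xi'-\xi|\le1$. Apply Lemma~\ref{L:Win} to the $2r$--periodic cell solution with slope $\xi$, taking $G=\xi'\cdot y$, $\Sigma=\hat A_r(\xi')$, $h=1$ and $\kappa=\delta$. By \eqref{Rate}, a window fails to be $(\delta,T+1)$--good with probability at most $C\delta$. Summing over the windows and taking the expectation, we get
\[
(\hat A_{2r}(\xi)-\hat A_r(\xi'))\cdot(\xi-\xi')\ge-C\delta^{1/3}.
\]
Let $\xi'-\xi$ have length $\delta^{1/6}$ and the direction of $\hat A_{2r}(\xi)-\hat A_r(\xi)$. Then \eqref{Mod} gives $|\hat A_{2r}(\xi)-\hat A_r(\xi)|\le C\delta^{\vartheta/6}$. This is summable over dyadic $r$. Hence $\hat A:=\lim\hat A_L$ exists and satisfies \eqref{Mod}, and \ref{T1} holds.

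\textbf{Step 3}: Proof of \ref{T2}. We may assume that $L$ is large. By \eqref{Rate} there is a dyadic $r\le C(\log L)^{4\beta_0/\alpha_0}$ with $\E_r\cE_r(T+1)\le(\log_2L)^{-2\beta_0}$. Apply Lemmas~\ref{L:Impr} and~\ref{L:Lip} with $t=T$ and $n=\log_2(L/r)\ge\frac12\log_2L$. Here $s$ is bounded by $C$ times a power of $\log L$, which gives the first estimate. The second follows from Lemma~\ref{L:Loc}.

\textbf{Step 4}: Proof of \ref{T3}. Put $L=1/\varepsilon$ and $U=L\Omega$, and replace $u$ and $u^\varepsilon$ by $Lu(\cdot/L)$ and $Lu^\varepsilon(\cdot/L)$. The fluxes $\sigma=A(y,\nabla u^\varepsilon)$ and $\Sigma=\hat A(\nabla u)$ have the same divergence $f$, and $|f|\le T/L$. For a small $\kappa>0$ we now set
\[
\ell=\kappa^2L,\qquad\theta=\kappa^{4/\vartheta^2},\qquad\delta=\kappa^6.
\]
By \ref{T1} there is a dyadic $r$ with $r\le C\delta^{-2/\alpha}$ and
\[
\E_r\cE_r(T)+\sup_{|\xi|\le T}|\hat A_r(\xi)-\hat A(\xi)|\le\delta^2.
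\]
Assume for the moment that $r\le\delta\theta\ell$. Apply \eqref{Hoef} to a cube of side comparable to $L$ which contains $U$ and the labels of all windows meeting $U$. Outside an event of probability
\begin{equation}\label{Prob}
4^d\exp\big(-c\,\delta^2(L/r)^d\big),
\end{equation}
those of these windows which are not $(\delta,T)$--good have total volume at most $C\delta L^d$. We work on the complement of this event. It does not depend on $F$ or $u_0$.

Let $0\le\chi\le1$ be smooth, with $|\nabla\chi|\le C/\ell$. We take $\chi=0$ within distance $4\ell$ of $\R^d\setminus U$ and $\chi=1$ beyond distance $6\ell$. Put
\[
G=u+\chi(\rho_{\theta\ell}*u-u),\qquad\bar\Sigma=\Sigma+\chi(\rho_{\theta\ell}*\Sigma-\Sigma),\qquad w=u^\varepsilon-G\in V_0^M(U).
\]
Then $|\nabla G|+|\bar\Sigma|\le C$. Lemma~\ref{L:St} gives $\|w\|_\infty\le CL$ and $\int_U(1+e)\le CL^d$; note that $e$ is bounded on $\{w=0\}$ by \eqref{Young}. Both equations can be tested with $w$. Therefore
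\begin{align*}
\int_U(\sigma-\bar\Sigma)\cdot\nabla w&=\int_U\chi(\Sigma-\rho_{\theta\ell}*\Sigma)\cdot\nabla w\\
&=-\int_Uf\big(\chi w-\rho_{\theta\ell}*(\chi w)\big)-\int_Uw\,(\Sigma-\rho_{\theta\ell}*\Sigma)\cdot\nabla\chi\\
&\le C\theta L^d+C\frac L\ell\,\theta^{\vartheta^2}L^d\le C\kappa^2L^d,
\end{align*}
where we used Lemma~\ref{L:Moll} for $\hat A$.

Extend $w$ by zero and define
\[
b(x)=-\frac\kappa L\Big(\int_{-\infty}^{x_1}(\rho_{\theta\ell}*\sgn w)(k,x_2,\dots,x_d)\,dk\Big)(1,0,\dots,0).
\]
Then $|b|\le C\kappa$ and $|\nabla b|\le C/(\theta\ell)$. Apply Lemma~\ref{L:Win}, with $h=1$ and the field $\bar\Sigma+b$, in the good windows which lie in $\{\chi=1\}$ and contain a point where $|\bar\Sigma-\hat A(\nabla G)|\le\kappa$. The other windows meeting $U$ have total volume at most $C\kappa^2L^d$. This follows from the Lipschitz property of $\partial\Omega$, our choice of the event and Lemma~\ref{L:Moll}. In them we use the trivial bound. Summation gives
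\[
\int_U(\sigma-\bar\Sigma-b)\cdot\nabla w\ge-C\kappa^{1+\vartheta}L^d.
\]
Consequently,
\[
\frac\kappa L\int w\,(\rho_{\theta\ell}*\sgn w)=\int b\cdot\nabla w\le C\kappa^{1+\vartheta}L^d.
\]
Since $\|w-\rho_{\theta\ell}*w\|_1\le C\theta\ell L^d$, we obtain $\|w\|_1\le C\kappa^\vartheta L^{d+1}$. Lemma~\ref{L:St} and the bound $|G-u|\le C\theta\ell$ now yield
\[
\|u^\varepsilon-u\|_\infty\le C\kappa^{\vartheta/(d+1)}L.
\]
We choose $\kappa=c\lambda^{(d+1)/\vartheta}$ and return to the original variables. For large $\beta$, the quantity \eqref{Prob} is at most $C\exp(-\lambda^\beta\varepsilon^{-d}/C)$. If the assumption $r\le\delta\theta\ell$ fails, then $\lambda^\beta\varepsilon^{-d}\le C$ for large $\beta$, and \ref{T3} is trivial after enlarging $C$. This completes the proof of Theorem~\ref{Main}.\qed

\appendix
\section{Examples}\label{AppA}

For $A=\nabla_\xi M$, the coercivity inequality in \ref{A3} is an equality with $c_0=1$. We verify \ref{A4}, writing $\mathfrak m=(A(\xi)-A(\xi'))\cdot(\xi-\xi')$.

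Let $M=|\xi|^p$ with $1<p_-\le p\le p_+<\infty$. Put $s=|\xi|+|\xi'|$ and $x=|\xi-\xi'|/s\le1$. The standard inequalities for the $p$--Laplacian give
\[
\mathfrak m\ge cs^px^2,\qquad|\xi-\xi'|+|A(\xi)-A(\xi')|\le C(s+s^{p-1})x.
\]
Considering $s\le1$ and $s\ge1$ separately, we obtain \ref{A4} with $\vartheta=\min\{\frac12,\frac1{p_+},1-\frac1{p_-}\}$. The orthotropic example in \eqref{Ex} follows by applying this to each component. The double phase example follows by multiplying the inequality for $|\xi|^q$ by $a$ and adding it to that for $|\xi|^p$.

For $M=|\xi|\log(1+|\xi|)$ and $M=\cosh|\xi|-1$, the energy $e$ increases with $|\xi|$, and
\[
|D^2M|+|(D^2M)^{-1}|\le C(1+e).
\]
Let $\mathcal H$ be the mean of $D^2M$ on the segment $[\xi,\xi']$. Then $|\xi-\xi'|^2\le|\mathcal H^{-1}|\,\mathfrak m$ and $|A(\xi)-A(\xi')|^2\le|\mathcal H|\,\mathfrak m$. So \ref{A4} holds with $\vartheta=\frac12$.

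By \eqref{Young} we have $\mathfrak m\le C(e(\xi)+e(\xi'))$, so $\vartheta$ can always be decreased. As \ref{A4} is a pointwise condition, the phases can be mixed freely. Mixtures of the functions \eqref{Ex} satisfy \ref{C2}. The function $a(y)(\cosh|\xi|-1)$ is comparable to one that does not depend on $y$, and hence satisfies \ref{C1}.

\section{Existence and measurability of solutions}\label{AppB}

Condition \ref{C1} means that, after rescaling the period to one, there are constants $C,D,E>0$ and $G\ge1$ such that
\[
M(y,\xi)\le C\max\{|\xi|,G\}^{D/|\log(E\delta)|}\Big(\inf_{y'\in\tilde Q}M(y',\cdot)\Big)^{**}(\xi).
\]
This is required for all small $\delta$, all cubes $Q$ of side $2\delta$ and all $y\in Q$, where $\tilde Q$ is the concentric cube of side $4\delta$.

We use the following known result. For a periodic, strictly monotone Carath\'eodory operator satisfying \ref{A3}, the cell problem has a unique solution in $V^M_{per}$ with zero mean, and the equation can be tested with every element of $V^M_{per}$. This is \cite[Lemma~2.7]{BGKS1} under \ref{C1} and \cite[Lemma~2.3]{BGKS2} under \ref{C2}.

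For measurability it suffices to describe the solution, for almost all $\omega$, by countably many Borel conditions on $(\omega,\phi)$. Indeed, a map between standard Borel spaces with a Borel graph is Borel \cite[Theorem~14.12]{Ke}. Finiteness of the energy is a Borel condition. Under \ref{C1}, smooth functions are modularly dense in $V^M_{per}$ \cite[Lemma~2.1]{BGKS1}, so countably many smooth test functions suffice. Under \ref{C2}, a fixed countable family of bounded fields $\Psi_j$ is dense in $L^M$ for every $\omega$. Apply the Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Ke} to the Borel sets
\[
\Big\{(\omega,\varphi):\varphi\in W^{1,1}_{per},\ \fint M(\omega,y,\nabla\varphi-\Psi_j)\le1/k\Big\},\qquad j,k\ge1.
\]
After a change on a null set, this gives countably many Borel random test functions whose gradients are almost surely dense among those of $V^M_{per}$. Suprema over $\xi$ can be restricted to a countable set by \eqref{CellB}.

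Finally, we recall why \eqref{HPr} has a Lipschitz solution in the two cases named in the introduction. The argument is that of \cite{HS}. At every boundary point there are $K$--Lipschitz solutions which lie above and below $u_0$ on $\partial\Omega$ and agree with it at that point. Under the bounded slope condition they are affine. If $\Omega$ is convex, $u_0=0$ and $f=\div F$ is constant, they are functions $V(s)$ of the distance $s$ to a supporting hyperplane with inner normal $\nu$, defined by
\[
\hat A(V'(s)\nu)\cdot\nu=fs\pm|f|\diam\Omega,\qquad V(0)=0.
\]
This is solvable because $\hat A$ is continuous, strictly monotone and, by \eqref{Young}, coercive. Now solve the variational inequality associated with \eqref{HPr} among $(K+1)$--Lipschitz functions. Comparison with the barriers, and then with the translates of the solution, shows that the solution is $K$--Lipschitz. Hence the constraint is inactive.

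\end{document}
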